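\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{K\"ahler--Einstein metrics on polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of equilateral polygons in $\R^3$ with $m\geq 5$ edges
admits a K\"ahler--Einstein metric. So does the moduli space of flat
$SU(2)$-connections with traceless holonomy on a sphere with $m\geq 5$ punctures,
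wherever the punctures are placed, and on any Riemann surface of genus $g\geq 1$
with $m\geq g+2$ punctures. The proofs follow the subvariety that would obstruct
such a metric through a recursion in $m$, which ends on configurations with
parallel edges. As a consequence we settle the Calabi problem for the Fano models
of the blow-ups of $\P^d$ at $k\leq d+3$ points in general position: a
K\"ahler--Einstein metric exists exactly when $k=0$ or $k\geq d+1$. This extends
to all dimensions a theorem of Tian and Yau on del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The polygon space $\M(\alpha)$ parametrizes closed $m$-gons in $\R^3$ with side
lengths $\alpha_1,\ldots,\alpha_m$, up to orientation-preserving isometries. By
the work of Klyachko \cite{Kl} and of Kapovich and Millson \cite{KM} it is a
projective variety, namely a quotient of $(\P^1)^m$ by $PGL_2$. When all sides
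are equal we obtain a Fano variety $\M_m$ of dimension $m-3$. There is a parallel
family in gauge theory. Given a compact Riemann surface $C$ of genus $g$ and a
set $T\subset C$ of $m$ points, let $\N(C,T)$ be the moduli space of flat
$SU(2)$-connections on $C\setminus T$ whose holonomy around each puncture has
trace zero. For $g=0$ this is the space of polygons in $S^3$ with sides of length
$\pi/2$. If $2g+m\geq 5$ it is a Fano variety of dimension $3g-3+m$, whose
complex structure depends on $(C,T)$. Both $\M_m$ and $\N(C,T)$ are smooth when
$m$ is odd.

The Calabi problem asks which Fano varieties carry a K\"ahler--Einstein metric.
For surfaces the answer is classical \cite{TY,T2}.

\begin{Theorem}[Tian--Yau, Tian]
The blow-up of $\P^2$ at $k\leq 8$ points in general position admits a
K\"ahler--Einstein metric if and only if $k\neq 1,2$.
\end{Theorem}

The blow-up of $\P^d$ at $k\leq d+3$ points in general position is usually not
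Fano, but it is isomorphic in codimension one to a Fano variety $X_{d,k}$, its
anticanonical model. For $d\geq 5$ no larger $k$ gives a variety of Fano type
\cite{Mu,AM}. The variety $X_{d,k}$ is toric for $k\leq d+1$, and the other two
cases are polygon spaces:
$$
X_{d,d+2}\cong \M_{d+3},\qquad X_{d,d+3}\cong \N(\P^1,T),\quad |T|=d+3 .
$$
For these two families the Calabi problem has been solved in dimensions two and
three (cf.\ Section~\ref{se:10}), and we know of no solution in any dimension
$d\geq 4$. The case of $\N(C,T)$ is also the punctured version of the question
whether moduli spaces of bundles on a curve are K\"ahler--Einstein. For an
unpunctured curve and rank two with odd determinant, Hwang \cite{Hw} proved that
the tangent bundle is stable, and genus two is covered by \cite{AGP}. Arguments
by degeneration can reach a general curve, but not a prescribed one.

Our results are stated in terms of the equivariant log canonical threshold
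$\lct_G$, which is recalled in Section~\ref{se:2}. The first is proved in
Section~\ref{se:4}.

\begin{Theorem}\label{thm:A}
For every $m\geq 5$ we have $\lct_{\Sym_m}(\M_m)\geq 1$. In particular, $\M_m$ is
K-polystable and admits a K\"ahler--Einstein metric.
\end{Theorem}

The group $G_T:=H^1(C\setminus T;\Z/2)$ acts on $\N(C,T)$ by changing the signs
of holonomies. In Sections~\ref{se:5}--\ref{se:8} we use it to prove the
following.

\begin{Theorem}\label{thm:B}
Suppose that $g=0$ and $m\geq 5$, or that $g\geq 1$ and $m\geq g+2$. Then, for
every curve $C$ of genus $g$ and every set $T\subset C$ of $m$ points, we have
$\lct_{G_T}(\N(C,T))\geq 1$. In particular, $\N(C,T)$ is K-polystable and admits
a K\"ahler--Einstein metric.
\end{Theorem}

For even $m$ the metrics are understood in the usual weak sense for singular Fano
varieties. In Section~\ref{se:9} we deduce the analog of the theorem of Tian and
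Yau.

\begin{Theorem}\label{thm:C}
Let $d\geq 2$, and blow up $k\leq d+3$ points of $\P^d$ in linearly general
position. The anticanonical model $X_{d,k}$ admits a K\"ahler--Einstein metric if
and only if $k=0$ or $k\geq d+1$.
\end{Theorem}

A recursion in $m$ also appears in the method of Agapito and Godinho \cite{AG}, itself
modelled on work of Weitsman \cite{W}. They represent the Chern class $c_i$
attached to an edge by the two loci $D^+_{i,j}$ and $D^-_{i,j}$ where that edge
is parallel to another one. These loci are polygon spaces with fewer edges, so
intersection numbers obey a recursion in $m$ in which one space is replaced by
two smaller ones.

We run a recursion in $m$ on a cycle that is not known in advance: the non-klt
locus that exists if the threshold is less than one. Its intersection numbers
with products of spheres, each of which moves a single edge, are at most one
(Section~\ref{se:3}). Each time an edge is removed, its codimension drops by one.
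At a puncture there are again two smaller moduli spaces, and the codimension
drops because the cycle cannot be pulled back from both of them
(Section~\ref{se:8}). When the recursion stops, the loci of parallel edges give a
contradiction (Lemma~\ref{le:4.1} and Section~\ref{se:6}). Our step projects an
edge away, where the step of \cite{AG} merges two edges, and their numerical
formula is not needed in the proofs.

Two ingredients come from elsewhere. The use of finite symmetry groups
and vanishing theorems to exclude non-klt loci is due to Nadel \cite{Na}. The
divisibility argument of Section~\ref{se:7}, which bounds the number of steps in
the recursion, is of the kind found in \cite{ELW,Ha,KZ}.

We do not settle the cases $g\geq 2$, $m\leq g+1$. In particular, we prove
nothing about unpunctured curves.

\section{Setting and a brief survey on thresholds}\label{se:2}

We work over $\C$. A \emph{Fano variety} is a normal projective variety $X$ with
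klt singularities and $-K_X$ ample. For an effective $\Q$-Cartier $\Q$-divisor
$\Delta$, we write $\Nklt(X,\Delta)$ for the closed set where $(X,\Delta)$ is not
klt. This set is compatible with smooth pull-back, so it is also defined on smooth
algebraic stacks. The codimension of a closed set is the least codimension of its
components, and its \emph{top part} is the union of the components which attain
that value.

If a finite group $G$ acts on $X$, put
$$
\lct_G(X):=\inf\left\{\lct(X,D)\mid D\sim_\Q -K_X
\text{ is effective and $G$-invariant}\right\}.
$$
Allowing $G$-invariant linear systems does not lower this infimum, as one sees by
averaging a member over $G$. The following criterion is due to Tian \cite{T1} in
the smooth case, where the algebraic form of the invariant is given by Demailly's
appendix to \cite{CS}. For singular varieties see \cite{Zh} and \cite{LXZ}.

\begin{Theorem}\label{thm:tian}
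If $\lct_G(X)>\dim X/(\dim X+1)$, then the Fano variety $X$ is K-polystable and
admits a K\"ahler--Einstein metric.
\end{Theorem}

Thus only the inequalities in Theorems~\ref{thm:A} and \ref{thm:B} need proof. If
$\lct_G(X)<1$, there is a $G$-invariant effective $\Q$-divisor
$$
\Delta\sim_\Q -tK_X,\qquad 0<t<1,
$$
such that $(X,\Delta)$ is log canonical but not klt. We call such a $\Delta$
\emph{critical}, and we will show that none exists. We use two standard
consequences of vanishing theorems.

\begin{Proposition}\label{prop:nadel}
Let $X$ be a Fano variety and $\Delta$ an effective $\Q$-Cartier $\Q$-divisor
with $-(K_X+\Delta)$ ample.
\begin{enumerate}
\item The set $\Nklt(X,\Delta)$ is connected or empty.
\item If $(X,\Delta)$ is log canonical but not klt, it has a unique minimal log
canonical center $Z$. The variety $Z$ is normal, has rational singularities, and
satisfies $H^i(Z,\O_Z)=0$ for $i>0$.
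\end{enumerate}
\end{Proposition}

Part (1) follows from Nadel vanishing \cite[\S 9.4]{La}. In part (2), the
statement on singularities is Kawamata's \cite{Ka}. The rest follows from the
vanishing of the higher cohomology of the ideal sheaf of any union of log
canonical centers \cite{Am,Fu}.

We will also need the ``going down'' theorem of \cite[Proposition A.2]{RY}.

\begin{Proposition}\label{prop:down}
Let $H$ be a finite abelian group and $V\dashrightarrow V'$ an $H$-equivariant
rational map of varieties, with $V'$ proper. If $H$ fixes a smooth point of $V$,
then it fixes a point of $V'$.
\end{Proposition}

\section{Sphere bundles and an intersection number}\label{se:3}

A \emph{sphere bundle of rank $c$} is a morphism $\pi:B\to B'$ of smooth
irreducible varieties or algebraic stacks which, locally in the smooth topology,
is a product with fiber $(\P^1)^c$. Forgetting the directions of $c$ edges gives
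such a bundle, and so does forgetting the flags at $c$ punctures.

\begin{Proposition}\label{prop:one}
Let $\pi:B\to B'$ be a sphere bundle of rank $c$, and let
$\Delta\sim_\Q -tK_B$ be effective, with $t<1$. Let $W$ be a union of irreducible
components of $\Nklt(B,\Delta)$, all of codimension $c$. Then a general fiber of
$\pi$ meets $W$ in at most one point.
\end{Proposition}

\begin{proof}
The class of $\Delta$ has multidegree $(2t,\ldots,2t)$ on the fibers, and this is
all we use. After a smooth dominant base change we may therefore assume that $B'$
is a variety and $B=B'\times(\P^1)^c$. A general fiber $F$ is not contained in
the support of $\Delta$, and
$$
\Nklt(F,\Delta|_F)=\Nklt(B,\Delta)\cap F
$$
by generic restriction \cite[\S 9.5]{La}. Since $-(K_F+\Delta|_F)$ is ample, this
set is connected or empty by Proposition~\ref{prop:nadel}(1).

Let $W'$ be the union of the remaining components of $\Nklt(B,\Delta)$. Then
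$W\cap W'$ has codimension greater than $c$, so it misses $F$. Moreover $W\cap F$
is finite. Hence $W\cap F$ is a finite, open and closed subset of a connected
set.
\end{proof}

\section{Equilateral polygon spaces}\label{se:4}

Let $m\geq 5$ and $P:=(\P^1)^m$, where the coordinate $x_i$ is the direction of
the $i$-th edge. Let $P^s\subset P$ be the open set where fewer than $m/2$ of the
$x_i$ coincide at any one point. Its complement has codimension
$\lceil m/2\rceil-1\geq 2$. The group $PGL_2$ acts freely on $P^s$, with quotient
a smooth open subset $\M_m^s\subset\M_m$. For odd $m$ we have $\M_m^s=\M_m$. For
even $m$ the complement consists of $\frac12\binom{m}{m/2}$ polygons contained in
a line, which are permuted transitively by $\Sym_m$.

The bundle $-K_P=\O(2,\ldots,2)$ descends to an ample line bundle on $\M_m$,
which is $-K_{\M_m}$. The quotient has rational singularities \cite{Bo}, so it is
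a Gorenstein Fano variety. In the notation of \cite{AG}, the class $c_i$
corresponds to the line bundle of degree two on the $i$-th factor. The locus
$D^+_{i,j}$, where two edges point the same way, corresponds to $\{x_i=x_j\}$ and
has class $(c_i+c_j)/2$.

We first treat the end of the recursion.

\begin{Lemma}\label{le:4.1}
For $k\geq 3$, no hypersurface of multidegree $(1,\ldots,1)$ in $(\P^1)^k$ is
invariant under both $PGL_2$ and $\Sym_k$.
\end{Lemma}

\begin{proof}
Its equation would be a nonzero multilinear form $f$ on $(\C^2)^k$ which is
$SL_2$-invariant and either alternating or symmetric.

If $f$ is alternating, it vanishes on every $D^+_{i,j}$. The sum of these
divisors has multidegree $(k-1,\ldots,k-1)$, which is too large.

If $f$ is symmetric, it is the polarization of its restriction to
$D^+_{1,2}\cap\cdots\cap D^+_{k-1,k}$, where all the edges are merged into one.
This restriction is an $SL_2$-invariant binary form of degree $k$, so it is zero.
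Hence $f=0$.
\end{proof}

For $S\subset\{1,\ldots,m\}$, let $\pi_S$ be the projection of $P$ that forgets
the edges in $S$.

\begin{Lemma}\label{le:4.2}
Let $W\subset P$ be a closed $\Sym_m$-invariant set of pure codimension
$c\geq 1$. If $|S|\leq c$, then $\pi_S(W)$ has codimension $c-|S|$.
\end{Lemma}

\begin{proof}
The codimension is at least $c-|S|$. Consider first $S=\{i\}$. If the image had
codimension $c$, every component of $W$ would be a union of fibers of
$\pi_{\{i\}}$. By symmetry the same would hold for all $i$, which forces $W=P$.
So the image has codimension $c-1$. Its top part is invariant under $\Sym_{m-1}$,
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\Delta\sim_\Q-tK_{\M_m}$ is critical for $\Sym_m$. The set
$\Nklt(\M_m,\Delta)$ is nonempty, connected and invariant. It therefore cannot
lie in $\M_m\setminus\M_m^s$, which is empty or a single orbit with more than one
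point.

Pull $\Delta$ back to $P^s$ and let $\widetilde\Delta$ be its closure in $P$.
Since $P\setminus P^s$ has codimension at least two, we have
$\widetilde\Delta\sim_\Q-tK_P$. Let $W$ be the closure of the top part of
$\Nklt(P,\widetilde\Delta)\cap P^s$, and let $c$ be its codimension. Then $W$ is
a union of components of $\Nklt(P,\widetilde\Delta)$, and it is invariant under
$PGL_2$ and $\Sym_m$. It contains a three-dimensional orbit, so
$1\leq c\leq m-3$.

Choose $S$ with $|S|=c-1$. By Lemma~\ref{le:4.2}, the top part $H$ of $\pi_S(W)$
is a hypersurface in $(\P^1)^k$, where $k=m-c+1\geq 4$. It is invariant under
$PGL_2$ and $\Sym_k$, so its multidegree is $(a,\ldots,a)$ with $a\geq 1$.

For $i\notin S$, a general line in the direction $i$ meets $H$ in $a$ distinct
points. Each of these is the image of a point of $W$ lying in the corresponding
fiber of $\pi_{S\cup\{i\}}$. Proposition~\ref{prop:one} gives $a=1$, which
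contradicts Lemma~\ref{le:4.1}.
\end{proof}

\section{Moduli spaces of flat connections}\label{se:5}

Let $\B_T$ be the stack of rank two bundles $E$ on $C$ with trivialized
determinant, equipped with a line $\ell_p\subset E_p$ for each $p\in T$. It is
smooth and irreducible of dimension $3g-3+m$. For $S\subset T$, forgetting the
lines at $S$ is a sphere bundle
$$
\pi_S:\B_T\longrightarrow \B_{T\setminus S}
$$
of rank $|S|$. For a single point we write $\pi_p$.

A point of $\B_T$ is \emph{stable} if
\begin{equation}\label{eq:stab}
4\deg L+2\,\#\{p\in T\mid L_p=\ell_p\}<m
\end{equation}
for every line subbundle $L\subset E$, and \emph{semistable} if the weak
inequalities hold. By the theorem of Mehta and Seshadri \cite{MS}, $\N(C,T)$ is
the projective moduli space of semistable objects. Its points are the conjugacy
classes of representations $\rho:\pi_1(C\setminus T)\to SU(2)$ which are
traceless on the loops around the punctures.

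The irreducible representations form the smooth open subset $\N^s(C,T)$ of stable
points. The stable locus $\B_T^s$ is a $\mu_2$-gerbe over it. The reducible
representations form a closed subset of complex dimension at most $g$.

\begin{Lemma}\label{le:codim}
If $2g+m\geq 5$, the complement of $\B_T^s$ in $\B_T$ has codimension at least
two.
\end{Lemma}

\begin{proof}
Consider the objects with a line subbundle $L$ of degree $e$ that contains
exactly $k$ of the lines $\ell_p$. The choice of $L$ contributes $g-1$ to the
dimension of their stack. The extension contributes $g-1-2e+m-k$, by
Riemann--Roch. So they have codimension at least $g-1+2e+k$. If $L$ violates
\eqref{eq:stab}, this integer is at least $g-1+m/2\geq 3/2$.
\end{proof}

The anticanonical bundle of $\B_T$ is the theta bundle attached to the stability
condition \eqref{eq:stab}, and it descends to an ample line bundle on $\N(C,T)$
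(see \cite{Pa,MY}). By Lemma~\ref{le:codim} and \cite{Bo}, it follows that
$\N(C,T)$ is a Gorenstein Fano variety when $2g+m\geq5$.

For $m\geq 1$, the group
$G_T=\operatorname{Hom}(\pi_1(C\setminus T),\{\pm1\})$ has order $2^{2g+m-1}$.
It acts on $\N(C,T)$ by $\rho\mapsto\chi\rho$. This action is algebraic, and it
has the following well-known description by elementary transformations (cf.\
\cite{AFKM} for $g=0$). A character $\chi$ is the same thing as a double cover,
that is, a pair $(\xi,I)$ with $I\subset T$ of even cardinality and
$\xi^2\cong\O_C(I)$. It sends $E$ to $\xi\otimes E_I$, where
$$
E_I:=\ker\Bigl(E\longrightarrow\bigoplus_{p\in I}E_p/\ell_p\Bigr).
$$
The new line at $p\in I$ is the kernel of $(E_I)_p\to E_p$, and the other lines
are unchanged.

This formula defines an automorphism of the whole stack $\B_T$ which preserves
stability. In this way $G_T$ acts on the closed subsets of $\B_T$. The subgroup
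$G_{T\setminus S}$ consists of the pairs with $I\cap S=\varnothing$, and $\pi_S$
is equivariant for it.

\section{Parallel holonomies}\label{se:6}

A traceless element of $SU(2)$ is a unit imaginary quaternion, so the holonomies
around the punctures are unit vectors in $\R^3$. The points with the largest
stabilizers in $G_T$ are those where each of these vectors is parallel to one of
three orthogonal axes. They lie on many of the loci $D^\pm_{i,j}$ at once.

\begin{Proposition}\label{prop:stab}
Every point of $\N(C,T)$ has a stabilizer of order at most $4$ in $G_T$. Hence
the cardinality of every orbit is divisible by $2^{2g+m-3}$.
\end{Proposition}

\begin{proof}
Suppose that $\rho$ is irreducible and that $\chi$ fixes its class. Then
$\chi\rho=h\rho h^{-1}$ for some $h\in SU(2)$, which is unique up to sign. The
map $\chi\mapsto \pm h$ embeds the stabilizer in $SO(3)$, and an elementary
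abelian $2$-subgroup of $SO(3)$ has order at most $4$.

If $\rho=\lambda\oplus\lambda^{-1}$ is reducible, then $\chi\lambda$ must be
$\lambda$ or $\lambda^{-1}$. So there are at most two possibilities for $\chi$.
\end{proof}

For $q\in C\setminus T$, the projective lines $\P(E_q)$ form a $\P^1$-bundle
$\mathcal P_q\to\N^s(C,T)$. The action of $G_T$ lifts to $\mathcal P_q$, since it
does not modify $\P(E)$ near $q$.

\begin{Proposition}\label{prop:nosection}
If $g\geq 1$ and $|T|\geq 2$, then $\N^s(C,T)$ is nonempty and $\mathcal P_q$ has
no $G_T$-equivariant rational section.
\end{Proposition}

\begin{proof}
Let $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}\subset SU(2)$. Present
$\pi_1(C\setminus T,q)$ with generators $a_r,b_r,\gamma_p$ and the relation
$\prod_r[a_r,b_r]\prod_p\gamma_p=1$. Put $\rho(a_1)=\mathbf i$ and
$\rho(b_1)=\mathbf j$, and send the other $a_r,b_r$ to $1$. If $|T|$ is even,
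send every $\gamma_p$ to $\mathbf i$. If $|T|$ is odd, send the first three to
$\mathbf i,\mathbf j,\mathbf k$ and the others to $\mathbf i$. In both cases the
relation holds up to sign, and we correct it, if necessary, by changing the sign
of one $\rho(\gamma_p)$.

The representation $\rho$ has image $Q$, so it defines a point
$y\in\N^s(C,T)$. Conjugation by an element of $Q$ multiplies $\rho$ by a sign
character. Hence $H:=Q/\{\pm1\}$ is a subgroup of $G_T$ which fixes $y$. It acts
on the fiber $\P(\C^2)$ of $\mathcal P_q$ over $y$ through the irreducible
representation of $Q$, and so it has no fixed point there.

Suppose that there is an equivariant rational section, and blow up $y$. Since
$\mathcal P_q$ is proper over the base, the section is defined at the generic
point of the exceptional divisor. It therefore induces an $H$-equivariant
rational map
$$
\P\bigl(T_y\,\N^s(C,T)\bigr)\dashrightarrow \P(\C^2).
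$$
The source has a fixed point, because the abelian group $H$ has an eigenvector in
the tangent space. This contradicts Proposition~\ref{prop:down}.
\end{proof}

\section{A divisibility of intersection numbers}\label{se:7}

Large orbits force invariant subvarieties with Todd genus one to have large
dimension. The next statement is close to results of \cite{ELW,Ha,KZ}, and we
include its proof.

\begin{Proposition}\label{prop:todd}
Let a finite abelian group $G$ act on a smooth projective variety $V$ of
dimension $k$. If the cardinality of every orbit is divisible by $2^e$, then
$2^e$ divides $2^k\chi(V,\O_V)$.
\end{Proposition}

\begin{proof}
Let $F\to V$ be the bundle of complete flags in $TV$. The cardinality of every
orbit in $F$ is again divisible by $2^e$.

We claim that $2^e$ divides every top intersection number of $G$-linearized line
bundles on $F$. Each such bundle is a difference of two very ample linearized
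bundles, so we may assume that they are all very ample. The space of sections of
a very ample linearized bundle has a basis of eigenvectors. Hence, for any
irreducible subvariety, some eigenvector does not vanish identically on it, nor
on any of its translates. The divisor of this section is invariant. It follows
that the product of the bundle with an invariant cycle is represented by an
invariant cycle. Iterating, we reach an invariant $0$-cycle, whose degree is
divisible by $2^e$. This proves the claim.

The Chern roots $y_1,\ldots,y_k$ of $TV$ are first Chern classes of linearized
line bundles on $F$. For a class $\gamma$ of top degree on $V$ we have
$$
\int_V \gamma=\pm\int_F \gamma\; y_1^{k-1}y_2^{k-2}\cdots y_{k-1}.
$$
So every Chern number of $V$ is divisible by $2^e$.

Finally, the Todd polynomial of degree $k$ has integer coefficients after
multiplication by $\prod_{p\text{ prime}}p^{\lfloor k/(p-1)\rfloor}$
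\cite[\S1.7]{Hi}. The $2$-part of this number is $2^k$, and the result follows
from the Riemann--Roch theorem.
\end{proof}

\begin{Corollary}\label{cor:codim}
Let $m\geq1$ and $2g+m\geq 5$, and let $\Delta$ be critical for $G_T$ on
$\N(C,T)$. Then $\Nklt(\N(C,T),\Delta)$ has dimension at least $2g+m-3$, that is,
codimension at most $g$.
\end{Corollary}

\begin{proof}
The minimal center $Z$ of Proposition~\ref{prop:nadel}(2) is unique, hence
invariant. An equivariant resolution $V\to Z$ has $\chi(V,\O_V)=1$. By
Proposition~\ref{prop:stab}, the cardinality of every orbit in $V$ is divisible
by $2^{2g+m-3}$. Proposition~\ref{prop:todd} gives $\dim Z\geq 2g+m-3$.
\end{proof}

\section{A recursion on the punctures}\label{se:8}

Fix $p\in T$ and suppose that $|T|\geq 2$. Choose another point $p'\in T$ and an
element $\sigma=(\xi,\{p,p'\})$ of $G_T$. We then have two sphere bundles
$$
\pi^+:=\pi_p,\qquad \pi^-:=\pi_p\circ\sigma
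$$
from $\B_T$ to $\B_{T\setminus\{p\}}$. They correspond to the two ways of
removing the puncture, by deforming its holonomy to $+1$ or to $-1$.

\begin{Lemma}\label{le:both}
A nonempty closed subset of $\B_T$ which is a union of fibers of $\pi^+$, and
also a union of fibers of $\pi^-$, is all of $\B_T$.
\end{Lemma}

\begin{proof}
Let $z$ be a local coordinate at $p$. A point of $\B_T$ is given by its
restriction to $C\setminus\{p\}$ together with a pair of $\C[[z]]$-lattices
$\Lambda\supset\Lambda'$. Here $\Lambda$ is the completed stalk of $E$, whose
determinant is prescribed, and $\Lambda'$ consists of the sections with value in
$\ell_p$. These pairs are exactly the edges of the tree of $SL_2(\C((z)))$
\cite[Chapter II]{Se}.

Along a fiber of $\pi^+$, the lattice $\Lambda$ is fixed and $\Lambda'$ is
arbitrary. The bundle $\sigma(E)$ has lattice $\xi\otimes\Lambda'$ at $p$, and
its line at $p$ is given by $z\Lambda$. So along a fiber of $\pi^-$, the lattice
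$\Lambda'$ is fixed and $\Lambda$ is arbitrary. These two moves rotate an edge of
the tree about its two endpoints. As the tree is connected, the given subset
contains, with any point, all the points that have an isomorphic restriction to
$C\setminus\{p\}$.

It remains to see that all these restrictions are isomorphic. The curve
$C\setminus\{p\}$ is affine, with coordinate ring $A$, say. So a rank two bundle
on it with trivialized determinant is a trivial $SL_2$-bundle. The map
$$
SL_2(A)\longrightarrow\prod_{q\in T\setminus\{p\}}SL_2(\C)
$$
is onto, by the Chinese remainder theorem applied to elementary matrices. Hence
$SL_2(A)$ acts transitively on the choices of lines at the remaining punctures.
\end{proof}

\begin{Theorem}\label{thm:rec}
Let $W\subset\B_T$ be a closed $G_T$-invariant subset of pure codimension $c$,
where $1\leq c\leq |T|-1$. For every $p\in T$, the top part of $\pi_p(W)$ is a
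$G_{T\setminus\{p\}}$-invariant subset of $\B_{T\setminus\{p\}}$ of codimension
$c-1$. Consequently,
$$
\pi_S(W)=\B_{T\setminus S}\qquad\text{for every $S\subset T$ with $|S|=c$}.
$$
\end{Theorem}

\begin{proof}
The image is closed because $\pi_p$ is proper, and it is invariant because
$\pi_p$ is equivariant. Its codimension is $c-1$ or $c$. In the second case every
component of $W$ is a union of fibers of $\pi^+$. Since $W$ is invariant under
$\sigma$, it is then also a union of fibers of $\pi^-$. This contradicts
Lemma~\ref{le:both}. The last assertion follows by induction on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\N=\N(C,T)$, and suppose that $\Delta\sim_\Q -tK_\N$ is critical for
$G_T$. If $g=0$, Corollary~\ref{cor:codim} says that $\Nklt(\N,\Delta)$ has
codimension zero, which is absurd. So let $g\geq 1$ and $m\geq g+2$.

We have $2g+m-3>g$, while the reducible locus has dimension at most $g$. By
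Corollary~\ref{cor:codim}, the set $\Nklt(\N,\Delta)\cap\N^s$ is therefore
nonempty, and its codimension $c$ satisfies
$$
1\leq c\leq g\leq m-2 .
$$

Pull $\Delta$ back to $\B_T^s$ and let $\widetilde\Delta$ be its closure in
$\B_T$. By Lemma~\ref{le:codim} we have $\widetilde\Delta\sim_\Q-tK_{\B_T}$. Let
$W$ be the closure of the top part of
$\Nklt(\B_T,\widetilde\Delta)\cap\B^s_T$. It is $G_T$-invariant, and it is a
union of components of $\Nklt(\B_T,\widetilde\Delta)$ of codimension $c$.

Choose $S\subset T$ with $|S|=c$. By Theorem~\ref{thm:rec}, $W$ meets every fiber
of $\pi_S$. By Proposition~\ref{prop:one}, it meets a general fiber in only one
point.

Since $|T\setminus S|\geq 2$, the stable locus of $\B_{T\setminus S}$ is nonempty
by Proposition~\ref{prop:nosection}, and hence dense. Over this locus, $W$
descends to a closed $G_{T\setminus S}$-invariant subset of the fiber product of
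the bundles
$$
\mathcal P_q\longrightarrow\N^s(C,T\setminus S),\qquad q\in S .
$$
This subset meets a general fiber in exactly one point, so it defines an
equivariant rational section. Projecting to one factor, we obtain an equivariant
rational section of $\mathcal P_q$. This contradicts
Proposition~\ref{prop:nosection}.
\end{proof}

\section{Blow-ups of projective space}\label{se:9}

Let $Y$ be the blow-up of $\P^d$ at $k\leq d+3$ points in linearly general
position, and let
$$
X_{d,k}:=\operatorname{Proj}\bigoplus_{j\geq0}H^0(Y,-jK_Y).
$$
Any Fano variety which is isomorphic to $Y$ in codimension one is isomorphic to
$X_{d,k}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $m=d+3$. There are three cases.

{\bf 1.} Let $k=d+3$. The points lie on a unique rational normal curve, where
they form a subset $T\subset\P^1$. By a theorem of Bauer \cite{Ba} (see also
\cite{Mu,AFKM}), $Y$ is isomorphic in codimension one to $\N(\P^1,T)$. So
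Theorem~\ref{thm:B} applies.

{\bf 2.} Let $k=d+2$. Then $Y$ is the polygon space $\M(1,\ldots,1,m-4)$ with $m$
edges; this is the first blow-up in Kapranov's construction \cite{Kap}. A
configuration in $(\P^1)^m$ with at most one pair of coincident points is stable,
both for these lengths and for equal lengths. The remaining configurations have
codimension two. So $Y$ and $\M_m$ are isomorphic in codimension one, and
Theorem~\ref{thm:A} applies.

{\bf 3.} Let $k\leq d+1$. Then $Y$ is toric, with anticanonical polytope
$$
\Pi=\Bigl\{u\in\R^{d+1}\Bigm|\ \sum_i u_i=0,\quad u_i\geq-1\text{ for all } i,
\quad u_i\leq 1\text{ for } i\leq k\Bigr\}.
$$
Each inequality defines a facet, since we may take $u_i=\pm1$ and all the other
coordinates equal to $\mp1/d$. Hence $X_{d,k}$ is the toric Fano variety of
$\Pi$. By \cite{WZ,BB} it is K\"ahler--Einstein if and only if the barycenter of
$\Pi$ is the origin.

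For $k=0$ and $k=d+1$ this holds, because $\Pi$ is invariant under
$\Sym_{d+1}$. Suppose that $1\leq k\leq d$. The part of $\Pi$ where
$u_{d+1}\leq1$ is invariant under the exchange of $u_1$ and $u_{d+1}$. The
remaining part has positive volume, as $d\geq2$, and on it $u_{d+1}>u_1$.
Therefore $\int_\Pi(u_{d+1}-u_1)\,du>0$, and the barycenter is not the origin.
\end{proof}

\section{Examples and comparison with known cases}\label{se:10}

\begin{Example}
For $m=5$, the spaces $\M_5$ and $\N(\P^1,T)$ are the del Pezzo surfaces of
degrees five and four. Their metrics were found in \cite{TY,T2}. Cheltsov
\cite{Ch} computed the equivariant thresholds, which are $2$ for $\Sym_5$ and $1$
for $(\Z/2)^4$. In particular, the bound in Theorem~\ref{thm:B} is attained.
\end{Example}

\begin{Example}
For $m=6$, the space $\M_6$ is the Segre cubic threefold, and $\N(\P^1,T)$ is the
double cover of $\P^3$ branched along a Kummer quartic. Their K-polystability
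also follows from the general results on cubic threefolds in \cite{LX} and on
quartic double solids in \cite{ADL}.
\end{Example}

\begin{Example}
For odd $m$ we have $-K_{\M_m}=c_1+\cdots+c_m$. The formula for intersection
numbers of Takakura and Konno, in the form given in \cite{AG}, yields
$$
(-K_{\M_m})^{m-3}=-\frac12\sum_{0\leq j<m/2}(-1)^j\binom mj(m-2j)^{m-3}.
$$
So the first case of Theorem~\ref{thm:A} beyond dimension three is the smooth
Fano fourfold $\M_7$, of degree $154$.
\end{Example}

\begin{Example}
Let $m=2r+3$ with $r\geq 1$. Casagrande \cite{Ca} identified $\N(\P^1,T)$ with
the variety of $(r-1)$-planes contained in a smooth intersection of two quadrics
in $\P^{2r+2}$. Here $T$ is the set of singular members of the pencil. The
geometry of this Fano manifold of dimension $2r$ is studied in \cite{AC}. By
Theorem~\ref{thm:B} it is K\"ahler--Einstein for every $r$ and every such
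intersection.
\end{Example}

\begin{Remark}
Some punctures are necessary for our method. On the moduli space of rank two
bundles with odd determinant on an unpunctured curve, we have $-K=2\Theta$. The
system $|\Theta|$ contains divisors which are invariant under $H^1(C;\Z/2)$
\cite{Be}. The threshold for this group is therefore at most $1/2$, and
Theorem~\ref{thm:tian} does not apply.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AG} J. Agapito and L. Godinho, \emph{Intersection numbers of polygon
spaces}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Am} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240
(2003).

\bibitem{AC} C. Araujo and C. Casagrande, \emph{On the Fano variety of linear
spaces contained in two odd-dimensional quadrics}, Geom. Topol. 21 (2017).

\bibitem{AFKM} C. Araujo, T. Fassarella, I. Kaur and A. Massarenti, \emph{On
automorphisms of moduli spaces of parabolic vector bundles}, Int. Math. Res. Not.
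(2021).

\bibitem{AM} C. Araujo and A. Massarenti, \emph{Explicit log Fano structures on
blow-ups of projective spaces}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem{AGP} C. Arezzo, A. Ghigi and G. P. Pirola, \emph{Symmetries, quotients
and K\"ahler--Einstein metrics}, J. Reine Angew. Math. 591 (2006).

\bibitem{ADL} K. Ascher, K. DeVleming and Y. Liu, \emph{K-stability and
birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).

\bibitem{Ba} S. Bauer, \emph{Parabolic bundles, elliptic surfaces and
$SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. 290
(1991).

\bibitem{Be} A. Beauville, \emph{Fibr\'es de rang deux sur une courbe, fibr\'e
d\'eterminant et fonctions th\^eta, II}, Bull. Soc. Math. France 119 (1991).

\bibitem{BB} R. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations
and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci.
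Toulouse Math. 22 (2013).

\bibitem{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les
groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem{Ca} C. Casagrande, \emph{Rank 2 quasiparabolic vector bundles on $\P^1$
and the variety of linear subspaces contained in two odd-dimensional quadrics},
Math. Z. 280 (2015).

\bibitem{Ch} I. Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces},
Geom. Funct. Anal. 18 (2008).

\bibitem{CS} I. Cheltsov and C. Shramov, \emph{Log canonical thresholds of smooth
Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math. Surveys 63
(2008).

\bibitem{ELW} H. Esnault, M. Levine and O. Wittenberg, \emph{Index of varieties
over Henselian fields and Euler characteristics of coherent sheaves}, J.
Algebraic Geom. 24 (2015).

\bibitem{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. 47 (2011).

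\bibitem{Ha} O. Haution, \emph{Fixed point theorems involving numerical
invariants}, Compos. Math. 155 (2019).

\bibitem{Hi} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd
ed., Springer, 1966.

\bibitem{Hw} J.-M. Hwang, \emph{Tangent vectors and Hecke curves on the moduli
space of rank 2 vector bundles over an algebraic curve}, Duke Math. J. 101
(2000).

\bibitem{KM} M. Kapovich and J. Millson, \emph{The symplectic geometry of
polygons in Euclidean space}, J. Differential Geom. 44 (1996).

\bibitem{Kap} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet
Math. 16 (1993).

\bibitem{Ka} Y. Kawamata, \emph{Subadjunction of log canonical divisors II},
Amer. J. Math. 120 (1998).

\bibitem{Kl} A. Klyachko, \emph{Spatial polygons and stable configurations of
points in the projective line}, in: Algebraic geometry and its applications,
Vieweg, 1994.

\bibitem{KZ} J. Koll\'ar and Z. Zhuang, \emph{Essential dimension of isogenies},
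preprint, 2024.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer,
2004.

\bibitem{LX} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math.
J. 168 (2019).

\bibitem{LXZ} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations
computing stability thresholds and applications to K-stability}, Ann. of Math.
196 (2022).

\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on
curves with parabolic structures}, Math. Ann. 248 (1980).

\bibitem{MY} H.-B. Moon and S.-B. Yoo, \emph{Finite generation of the algebra of
type A conformal blocks via birational geometry}, Int. Math. Res. Not. (2021);
part II, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{Mu} S. Mukai, \emph{Finite generation of the Nagata invariant rings in
A-D-E cases}, RIMS preprint 1502, 2005.

\bibitem{Na} A. Nadel, \emph{Multiplier ideal sheaves and K\"ahler--Einstein
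metrics of positive scalar curvature}, Ann. of Math. 132 (1990).

\bibitem{Pa} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs
conformes}, Duke Math. J. 84 (1996).

\bibitem{RY} Z. Reichstein and B. Youssin, \emph{Essential dimensions of
algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by
J. Koll\'ar and E. Szab\'o, Canad. J. Math. 52 (2000).

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{T1} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler
manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem{T2} G. Tian, \emph{On Calabi's conjecture for complex surfaces with
positive first Chern class}, Invent. Math. 101 (1990).

\bibitem{TY} G. Tian and S.-T. Yau, \emph{K\"ahler--Einstein metrics on complex
surfaces with $C_1>0$}, Comm. Math. Phys. 112 (1987).

\bibitem{WZ} X.-J. Wang and X. Zhu, \emph{K\"ahler--Ricci solitons on toric
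manifolds with positive first Chern class}, Adv. Math. 188 (2004).

\bibitem{W} J. Weitsman, \emph{Geometry of the intersection ring of the moduli
space of flat connections and the conjectures of Newstead and Witten}, Topology
37 (1998).

\bibitem{Zh} Z. Zhuang, \emph{Equivariant K-stability and optimal
destabilization}, Invent. Math. 226 (2021).

\end{thebibliography}

\end{document}
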